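\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Tr}{Tr}

\title{On boundary sequences of primitive morphic words\\ and topological mixing of Salem substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell$-boundary sequence of an infinite word lists, for each $n$, the pairs of length-$\ell$ factors that occur at distance $n$. We determine its structure for every primitive substitution whose iterates have lengths $\lambda_a\theta^k+O(1)$, a condition which allows eigenvalues on the unit circle. The boundary sequences of its fixed points are morphic, with no assumption on addition in the numeration system. They are eventually periodic when $\theta$ is a Salem number. This yields a characterization of topological mixing for these substitutions, over any alphabet. In particular, every primitive substitution whose characteristic polynomial is the minimal polynomial of a Salem number is topologically mixing. Finally, we give a primitive substitution on four letters, outside this class, whose fixed point has a non-morphic boundary sequence.
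\end{abstract}

\noindent\textbf{\emph{Keywords:}} Boundary sequences, Morphic words, Topological mixing, Salem numbers, Numeration systems

\section{Introduction}

Take two factors $u,v$ of an infinite word $\x$ over an alphabet $A$, and look at the distances that separate their occurrences:
\[
D(u,v):=\{n\ge 0\mid \text{for some } i,\ u \text{ occurs in } \x \text{ at position } i \text{ and } v \text{ at position } i+n\}.
\]
A boundary sequence gathers these sets for all factors of a given length.

\begin{definition}[\cite{CW,RSW}]
Let $\ell\ge1$. The \emph{$\ell$-boundary sequence} $\partial_{\x,\ell}$ is given, for $n\ge\ell$, by
$\partial_{\x,\ell}[n]:=\{(u,v)\in A^\ell\times A^\ell\mid n\in D(u,v)\}$.
\end{definition}

Suppose that $\x$ is uniformly recurrent. Its subshift is \emph{topologically mixing} if $D(u,v)$ is cofinite for all factors $u,v$. Equivalently, for every $\ell$, the sequence $\partial_{\x,\ell}$ is eventually equal to $\Fac_\ell(\x)\times\Fac_\ell(\x)$, where $\Fac_\ell(\x)$ is the set of factors of length $\ell$.

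\begin{example}
The substitution $1\mapsto12$, $2\mapsto14$, $3\mapsto2$, $4\mapsto3$ fixes the word $121412312142\cdots$. Its characteristic polynomial $z^4-z^3-z^2-z+1$ is the minimal polynomial of the Salem number $1.722\cdots$, so two eigenvalues lie on the unit circle. By Corollary~\ref{cor:salem}, any two factors of this word occur at every sufficiently large distance from each other.
\end{example}

\subsection{Motivation and related work}

Boundary sequences were introduced by Chen and Wen \cite{CW}. Guo, L\"u and Wen \cite{GLW} proved that they are $k$-automatic for $k$-automatic words. Rigo, Stipulanti and Whiteland \cite{RSW} extended this to abstract numeration systems in which addition is recognized by a finite automaton. Their guiding question is whether a morphic word always has morphic boundary sequences. They show that automaticity in a \emph{given} numeration system can be lost, which leaves that question open.

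Deciding when these sequences are eventually full is an older problem. Dekking and Keane \cite{DK} observed that $0\mapsto001,\ 1\mapsto11100$ is topologically mixing while $0\mapsto001,\ 1\mapsto11001$ is not, although both have the same matrix, with eigenvalues $4$ and $1$. Kenyon, Sadun and Solomyak \cite{KSS} treated two letters. They proved that topological mixing then holds if and only if the lengths of the iterates are coprime and the abelian complexity tends to infinity. Their proof uses the fact that the Parikh vectors of binary factors fill a strip of $\Z^2$. This fact has no direct analogue for larger alphabets, and the classification is described as incomplete in \cite{MRST}. Salem substitutions need at least four letters. Weak mixing is understood for them \cite{FMN,Mer}, and its quantitative aspects are studied in \cite{BMS,MS}. We know of no earlier result on their topological mixing.

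\subsection{Our contributions}

Call a primitive substitution $\sigma$ with Perron eigenvalue $\theta>1$ \emph{near-geometric} if there are numbers $\lambda_a>0$ such that
\[
|\sigma^k(a)|=\lambda_a\theta^k+O(1)\qquad(a\in A,\ k\to\infty).
\]
This holds whenever the other eigenvalues have modulus at most $1$ and those of modulus $1$ are semisimple. The class contains the primitive substitutions of constant length, of Pisot type and of Salem type, as well as the two examples of Dekking and Keane. For a word $w=w_1\cdots w_n$, set $\lambda(w):=\sum_i\lambda_{w_i}$, and put
\[
\Delta(n):=\max\{\lambda(w)-\lambda(w')\mid w,w'\in\Fac_n(\x)\}.
\]
We prove the following.
\begin{enumerate}
\item All boundary sequences of a fixed point of a near-geometric substitution are morphic (Theorems~\ref{thm:pisot} and~\ref{thm:salem}). If $\theta$ is a Salem number, they are eventually periodic.
\item An aperiodic near-geometric substitution is topologically mixing if and only if it is weakly mixing and $\Delta(n)\to\infty$. If $\theta$ is a Salem number, weak mixing alone suffices (Theorem~\ref{thm:mixing}). Every irreducible Salem substitution is topologically mixing (Corollary~\ref{cor:salem}).
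\item Without the hypothesis on lengths, the question of \cite{RSW} has a negative answer, even for fixed points of primitive substitutions and $\ell=1$ (Theorem~\ref{thm:counter}).
\end{enumerate}

Eigenvalues of modulus one produce unbounded carries in addition. We show that once the carries are large, they take so many values that only a congruence can keep $n$ out of $D(u,v)$. In the Salem case the carries move in a space of dimension at least two. The main work is to steer them to any prescribed region of that space.

Several tools are adapted from elsewhere. The bounded-carry automaton follows Frougny \cite{Fro}, and the comparison of two tilings under inflation follows Solomyak's overlaps \cite{Sol}. The potential of Section~\ref{ss:potential} is a modulus-one relative of the limit functions of Dumont and Thomas \cite{DT} and of Bufetov's finitely additive measures \cite{Buf}. Two arguments taken from \cite{KSS} are indicated where they occur.

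\section{Preliminaries}

Until Section~\ref{sec:counter}, $\sigma$ is near-geometric and $\x=\sigma^\omega(a_0)$. A periodic word has eventually periodic boundary sequences \cite{RSW}, so we assume that $\x$ is aperiodic. Let $X$ be its two-sided subshift, $T$ the shift, and $\mu$ the unique invariant probability measure. We write $\x[i,j)$ for $\x[i]\cdots\x[j-1]$. Constants $c,C>0$ depend only on $\sigma$ unless stated otherwise, and may change from line to line.

\subsection{Substitutions and numeration systems}

A word is morphic if and only if it is $S$-automatic for some abstract numeration system $S$ \cite{RM}. In any such system, arithmetic progressions are $S$-recognizable, and translating a set by a constant preserves $S$-recognizability \cite{LR}. Morphic words are closed under codings and shifts \cite{AS}.

A \emph{return word} is a word $w$ such that $w$ followed by its own first letter is a factor of $\x$.

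\begin{theorem}[\cite{Host,FMN}]\label{thm:host}
Every measurable eigenfunction of $(X,T,\mu)$ agrees almost everywhere with a continuous one. The number $e^{2\pi i\omega}$ is an eigenvalue if and only if $\omega|\sigma^k(w)|\to0$ modulo $1$ for every return word $w$.
\end{theorem}

The following normalization uses Durand's return words \cite{Dur}.

\begin{lemma}\label{lem:normal}
Up to replacing $\theta$ by a power, changing $\Delta$ by $O(1)$, and replacing $\x$ by a preimage under a coding that is a conjugacy of subshifts, we may assume the following. Every $\sigma(a)$ begins with $a_0$; no eigenvalue of the matrix of $\sigma$ other than $1$ is a root of unity; and $\x$ extends to a two-sided fixed point in $X$, still denoted by $\x$.
\end{lemma}

\begin{proof}
Cut $\x$ before each $a_0$. The resulting blocks form a finite set; let $r_0$ be the first one. For large $p$ and every block $r$, the word $\sigma^p(r)$ is a product of blocks which starts with $r_0$, uses every block, and uses $r_0$ at least $|r|$ times. Cut this product into $|r|$ pieces, each starting with $r_0$.

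Take new letters $(r,i)$ for $0\le i<|r|$, and put $\iota(r)=(r,0)\cdots(r,|r|-1)$. Let $\sigma'(r,i)$ be the image under $\iota$ of the $i$th piece. Then $\sigma'\iota=\iota\sigma^p$, so $\sigma'$ is primitive and fixes $\iota(\x)$. All its images begin with $(r_0,0)$. It is near-geometric because $|\sigma'^k(r,i)|$ is the length of the image of a piece under $\sigma^{p(k-1)}$. Moreover $\lambda'(\iota(r))=\lambda(r)$, so $\Delta$ changes by $O(1)$. The word $\x$ is a coding of $\iota(\x)$, and $\iota(\x)$ is computed from bounded windows of $\x$. Passing to a power of $\sigma'$ gives the last two properties.
\end{proof}

Each set $D(u,v)$ of the original word is a finite union of such sets for the new word. \emph{We therefore assume this normalization from now on.} Since $\x=\sigma^j(\x)$, the word $\x$ is a concatenation of \emph{level-$j$ blocks} $\sigma^j(\x[i])$. Their starting positions are the \emph{level-$j$ cuts}. For real $t$, let $c_j(t)$ be the last level-$j$ cut not exceeding $t$.

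\subsection{Length sequences}

For a word $w$, let $[w]:=(|\sigma^k(w)|)_{k\ge0}$. Let $V$ be the group generated by these sequences, and let $M$ be the shift on sequences, so that $M[w]=[\sigma(w)]$. We write $y_k$ for the term of index $k$ of a sequence $y$.

The group $V$ is a lattice in its real span $V_\R$. This span is finite-dimensional and shift-invariant. It therefore consists of all real solutions of a linear recurrence with a monic characteristic polynomial $P\in\Z[z]$. As $\sigma$ is near-geometric, $\theta$ is a simple root of $P$, the other roots have modulus at most $1$, and those of modulus $1$ are simple. By Kronecker's theorem on roots of unity and Lemma~\ref{lem:normal},
\[
P=z^a(z-1)^bP_\theta,\qquad a\ge 0,\quad b\in\{0,1\},
\]
where $P_\theta$ is the minimal polynomial of $\theta$. In particular, $\theta$ is a Pisot number (possibly an integer) or a Salem number. Each $y\in V_\R$ decomposes as
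\[
y=\lambda(y)\,(\theta^k)_{k\ge0}+\nu(y)+\kappa(y),\qquad \nu(y)\in N,\quad\kappa(y)\in K,
\]
where $N$ corresponds to the roots of modulus $1$, and $K$ to the roots of smaller modulus. We abbreviate $\nu([w])$ to $\nu(w)$, and likewise for $\kappa$ and $\lambda$. The vectors $\nu(a)$, $a\in A$, span $N$. A factor is a product of words $\sigma^j(p)$ with $|p|$ bounded and at most two such words for each $j$. Hence $\kappa$ is bounded on factors.

Write $N=N_S\oplus N_1$. Here $N_1$ consists of the constant sequences if $b=1$ and is zero otherwise, and $N_S$ corresponds to the conjugates of $\theta$ on the unit circle. Thus $N_S=0$ in the Pisot case. In the Salem case $\dim N_S\ge2$, and no eigenvalue of $M$ on $N_S$ is a root of unity. We give $N$ an $M$-invariant inner product, and mark $N_S$-components with a subscript $S$. The $P_\theta$-component of $y\in V$ is rational, so it has the form $(\Tr(\beta\theta^k))_k$ with $\beta=\lambda(y)\in\Q(\theta)$. Consequently,
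\begin{equation}\label{eq:galois}
\text{for } y\in V,\text{ the number }\lambda(y)\text{ determines }\nu_S(y).
\end{equation}

Each $\sigma(a)$ is a return word. So, by Theorem~\ref{thm:host}, $e^{2\pi i\omega}$ is an eigenvalue if and only if $\omega y_k\to0$ modulo $1$ for all $y\in V$.

\begin{lemma}\label{lem:eigen}
If $N=0$, then $X$ is not weakly mixing. If $N\neq0$, then $X$ has finitely many eigenvalues and $\Delta$ is unbounded.
\end{lemma}

\begin{proof}
If $N=0$, then $\theta y_k-y_{k+1}\to0$ for all $y\in V$. So $\omega=\theta$ gives a non-trivial eigenvalue if $\theta$ is irrational, and $\omega=1/\theta$ does if $\theta$ is an integer.

Let $N\ne0$, and let $e^{2\pi i\omega}$ be an eigenvalue. If $b=1$, then $V$ contains a non-zero constant sequence $y$, and $\omega y_0\in\Z$. Otherwise $\theta$ is a Salem number. Fix a non-zero $y\in V$ with $y_k=\Tr(\beta\theta^k)$ for all $k$. The integers nearest to $\omega y_k$ eventually satisfy the same recurrence, so they eventually equal $\Tr(\gamma\theta^k)$ for some $\gamma\in\Q(\theta)$. The difference tends to $0$. Hence every embedding of $\Q(\theta)$, except possibly $\theta\mapsto1/\theta$, sends $\gamma/\beta$ to $\omega$. There are at least four embeddings, and each conjugate of $\gamma/\beta$ is attained equally often. So $\omega=\gamma/\beta\in\Q$, and $\omega y_k$ is an integer for large $k$. As $\theta$ is a unit, this holds for all $k$. In both cases, $\omega$ has bounded denominator.

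Suppose that $\Delta$ is bounded. Averaging over the factors of each length shows that $\lambda(w)-c|w|$ is bounded on factors for some $c$. Taking $w=\sigma^k(a)$ gives $c=1$. The prefixes $\sigma(\x[0,i))$ are followed by $a_0$, and one of them, say $p$, satisfies $\nu(p)\ne0$. The sequence $\nu(p)$ is almost periodic, so infinitely many of its terms have the same sign and modulus at least some $\varepsilon>0$. Choose widely spaced large indices $j_1<\dots<j_r$ among these. Then $w=\sigma^{j_r}(p)\cdots\sigma^{j_1}(p)$ is a prefix of $\x$, and $\bigl||w|-\lambda(w)\bigr|\ge r\varepsilon/2$. This is a contradiction for large $r$.
\end{proof}

\subsection{A sufficient condition for \texorpdfstring{$n\in D(u,v)$}{n in D(u,v)}}

Assume that $N\ne0$. The eigenvalues then form a cyclic group of some order $q$. So $X$ splits into clopen sets $X_s$, $s\in\Z/q\Z$, with $T^i\x\in X_{i\bmod q}$, and their indicator functions span the eigenfunctions. There is $\ell_0$ such that every factor $u$ with $|u|\ge\ell_0$ occurs only at positions in one class $r(u)$ modulo $q$. We call such factors \emph{long}. For long $u,v$, we call $n$ \emph{admissible} if $n\equiv r(v)-r(u)\pmod q$. Every element of $D(u,v)$ is admissible. Moreover, every distance set is a finite union of distance sets of long factors.

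\begin{lemma}\label{lem:density}
Let $u,v$ be long factors and $\alpha,B>0$. For every large enough $H$, there is $k_1$ with the following property. Let $k\ge k_1$ and let $n$ be admissible. Suppose that some set of $H$ consecutive integers in $[n-B\theta^k,n+B\theta^k]$ contains at least $\alpha H$ numbers of the form $|\sigma^k(w)|$ with $w\in\Fac(\x)$. Then $n\in D(u,v)$.
\end{lemma}

\begin{proof}
Write the $H$ integers as $m-e$ with $0\le e<H$. For at least $\alpha H$ values of $e$, there are level-$k$ cuts $t_e,t'_e$ with $t'_e-t_e=m-e$. Let $L$ be large in terms of $H$, and let $\theta^k\ge L$. Consider the factors of length $L$ at the positions $t_e$ and $t'_e+n-m=t_e+n-e$. They are determined by the letters of a bounded number of level-$k$ blocks around $t_e$ and $t'_e$, the bound depending only on $B$. Hence they equal fixed words $z$ and $z'$ for all $e$ in a set $E$ with $|E|\ge\alpha'H$, where $\alpha'>0$ depends only on $\alpha$ and $B$.

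Let $U$ and $W$ be the cylinders of $u$ and $v$. Put
\[
f:=1_W-q\mu(W)1_{X_{r(v)}},\qquad g:=\frac1{|E|}\sum_{e\in E}f\circ T^e .
\]
The function $g$ depends only on the first $H+|v|$ letters. Suppose that $n\notin D(u,v)$, and let $u$ occur at index $i\le L-H-|v|$ of $z$. For $e\in E$, the index $i+e$ of $z'$ corresponds to the position $t_e+i+n$ of $\x$. This position lies in the class $r(v)$, but $v$ does not occur there. So $g$ takes the value $-q\mu(W)$ at index $i$ of $z'$. For a given $H$ there are finitely many possible sets $E$. Unique ergodicity therefore gives, for $L$ large,
\[
\int g^2\,d\mu\ \ge\ \tfrac12\,\mu(U)\,q^2\mu(W)^2 .
\]
On the other hand, $f$ is orthogonal to all eigenfunctions. By Wiener's lemma,
\[
\int g^2\,d\mu\le\frac1{\alpha'H}\sum_{|h|<H}\Bigl|\int f\cdot (f\circ T^h)\,d\mu\Bigr|\longrightarrow0\qquad(H\to\infty).
\]
These bounds are incompatible for large $H$.
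\end{proof}

\section{On the boundary sequences in the Pisot case}

Here $N=N_1$, so we may regard $\nu(y)$ as a real number. It is a carry that need not stay bounded.

\begin{theorem}\label{thm:pisot}
Let $\sigma$ be near-geometric, with $\theta$ a Pisot number. Then $\partial_{\x,\ell}$ is morphic for every $\ell$. Moreover, if $N\ne0$ and $u,v$ are long, then $D(u,v)$ contains every admissible $n$ for which $\Delta(n)$ is large enough.
\end{theorem}

\begin{proof}
For $i,j\ge0$, let $P_j(i)$ be the prefix of $\x$ with $|\sigma^j(P_j(i))|=c_j(i)$. Then $P_j(i)=\sigma(P_{j+1}(i))\,p_j(i)$, where $p_j(i)$ is a proper prefix of the image of the letter following $P_{j+1}(i)$. The digits $|p_j(i)|$, most significant first, represent $i$ in the Dumont--Thomas system $S$ \cite{DT}. This is an abstract numeration system in which $\x$ is automatic \cite{RM}, and a finite automaton recovers the words $p_j(i)$ from the digits. The set of occurrences of any factor is therefore $S$-recognizable. It suffices to show that $D(u,v)$ is $S$-recognizable, where $u,v$ may be assumed long if $N\neq0$.

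For integers $i,i',n\ge0$, put $y^{(j)}:=[P_j(i')]-[P_j(i)]-[P_j(n)]$. This vector vanishes for large $j$, and
\begin{equation}\label{eq:carry}
y^{(j)}=My^{(j+1)}+[p_j(i')]-[p_j(i)]-[p_j(n)].
\end{equation}
So $\kappa(y^{(j)})$ is bounded, and $|\nu(y^{(j)})-\nu(y^{(j+1)})|\le C_1$ for some constant $C_1$. The term of index $j$ of $y^{(j)}$ is $c_j(i')-c_j(i)-c_j(n)$. In particular, $i'=i+n$ if and only if $y^{(0)}_0=0$.

When $i'=i+n$, we denote $y^{(j)}$ by $Y^{(j)}(i)$. Its term of index $j$ is $O(\theta^j)$, so there is a constant $B_0$ such that
\begin{equation}\label{eq:B0}
|\nu(Y^{(j)}(i))|\le\theta^j\quad\Longrightarrow\quad|\lambda(Y^{(j)}(i))|\le B_0 .
\end{equation}

Let $R$ be a large integer, and let $k$ satisfy $\theta^k\ge R+C_1$. Both will be fixed below. Call $n$ \emph{wide} if there are $i,i'$ and $j\ge k$ such that
\[
|\nu(y^{(j)})|>R,\qquad\text{and}\qquad|\lambda(y^{(l)})|\le B_0,\quad|\nu(y^{(l)})|\le R+C_1\quad\text{for all }l\ge j .
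\]
Only finitely many vectors of $V$ are involved. An automaton can guess the digits of $i$ and $i'$ and follow \eqref{eq:carry}, so the set of wide integers is $S$-recognizable.

\medskip\noindent\textbf{Integers that are not wide.}
For such an $n$, descending induction on $j$ and \eqref{eq:B0} give $|\nu(Y^{(j)}(i))|\le R$ for all $i$ and all $j\ge k$. By \eqref{eq:carry}, all the vectors $Y^{(j)}(i)$ with $j\ge0$ then lie in a finite set $Q$ independent of $n$. Consider the automaton that guesses $i$ and $i'$, follows \eqref{eq:carry} inside $Q$, and checks that $y^{(0)}_0=0$ and that $u$ and $v$ occur at $i$ and $i'$. It decides correctly whether such an $n$ lies in $D(u,v)$. Also, $Y^{(0)}(i)=[\x[i,i+n)]-[\x[0,n)]$, so $\Delta$ is bounded on these integers. If $N=0$, no integer is wide and the proof is complete.

\medskip\noindent\textbf{Wide integers.}
Let $n$ be wide, with witnesses $i,i',j$. Then $c_j(i')-c_j(i)-n=O(\theta^j)$. So $y^{(j)}$ is within bounded distance of $Y^{(j)}(i)$, and $|\nu(Y^{(j)}(i))|\ge R-C$. We have $Y^{(j)}(0)=0$, and $Y^{(j)}(t)$ changes by a bounded amount when $t$ increases by $1$. Hence $Y^{(j)}(t)$ takes at least $cR$ distinct values with $|\nu|\le R$.

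By \eqref{eq:B0}, these values have bounded $\lambda$- and $\kappa$-components. Since $N$ is a rational subspace, they lie in boundedly many cosets of $V\cap N$. One coset thus contains at least $c'R$ of them, with $c'$ independent of $R$. Their terms of index $j$ are distinct and lie in an interval of length $2R$. After adding $c_j(n)$, these terms become numbers $|\sigma^j(w)|=n+O(\theta^j)$ with $w\in\Fac(\x)$.

Now fix $R$, and then $k$, large enough for Lemma~\ref{lem:density} to apply with $H=2R+1$. A wide integer then lies in $D(u,v)$ if and only if it is admissible. Both assertions follow.
\end{proof}

\section{The boundary sequences in the Salem case}

\begin{theorem}\label{thm:salem}
Let $\sigma$ be near-geometric, with $\theta$ a Salem number. For long factors $u,v$, the set $D(u,v)$ contains every large admissible integer. In particular, $\partial_{\x,\ell}$ is eventually periodic for every $\ell$.
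\end{theorem}

We shall show that the vectors $\nu(w)$, for factors $w$ of length close to $n$, fill a large ball of $N$ up to bounded gaps. We first work with self-similar tilings, where compactness is available, and return to the integers in Section~\ref{ss:integers}.

\subsection{A potential on tilings}\label{ss:potential}

Let $\Omega$ be the space of tilings of $\R$ by labelled intervals whose sequence of labels lies in $X$, a tile labelled $a$ having length $\lambda_a$. Put $\Lambda:=\max_a\lambda_a$. Two tilings are close if they agree on a large interval around $0$ after a small translation, and $\Omega$ is compact. Dilating by $\theta$ and subdividing the tiles according to $\sigma$ defines a continuous surjection $\sigma\colon\Omega\to\Omega$. The tiles of $\theta^{-j}\sigma^j\tau$ are the \emph{depth-$j$ tiles} of $\tau$.

Mark a vertex $o$ of $\tau$. Let $v_j(t)$ be the last depth-$j$ vertex not exceeding $t$. Let $z^{(j)}(t)\in V$ be the signed sum of the vectors $[a]$ over the depth-$j$ tiles between $o$ and $v_j(t)$. All intervals below are compact and have positive length.

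\begin{lemma}\label{lem:potential}
There are continuous functions $F_\tau\colon\R\to N$ and vectors $m_j\in N$ such that the slope $\Phi_\tau(J):=(F_\tau(t')-F_\tau(t))/(t'-t)$ over $J=[t,t']$ has the following properties.
\begin{enumerate}
\item[(a)] For $j\ge0$, we have $\Phi_\tau(J)=M^{-j}\bigl(\nu(z^{(j)}(t))+E\bigr)-m_j$. Here $E$ depends only on $\theta^jJ$ and the tiles of $\sigma^j\tau$ meeting its interior, up to a common translation. It is bounded when $\theta^j|J|$ is bounded away from $0$ and $\infty$.
\item[(b)] Changing the marked vertex adds a constant to $\Phi_\tau$. Up to such constants, $\Phi_{\tau+\delta}(J)=\Phi_\tau(J-\delta)$ and $\Phi_{\sigma\tau}(\theta J)=M\Phi_\tau(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi_j(t):=M^{-j}\nu(z^{(j)}(t))$. On a depth-$j$ tile labelled $a$, the function $\varphi_{j+1}-\varphi_j$ takes the values $M^{-j-1}\nu(p)$, where $p$ runs over the proper prefixes of $\sigma(a)$. So it is uniformly bounded, and its integral over the tile is $\theta^{-j}M^{-j}b_a$ for a vector $b_a$ depending only on $a$. By the Perron--Frobenius theorem, there are $f_a>0$ and $0<\gamma<1$ such that every interval of length $s$ contains $f_as+O(1+s^\gamma)$ tiles labelled $a$. With $\bar b:=\sum_af_ab_a$, we get
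\[
\Bigl|\int_J\bigl(\varphi_{j+1}-\varphi_j-M^{-j}\bar b\bigr)\Bigr|\le C\theta^{-j}\bigl(1+(\theta^j|J|)^\gamma\bigr).
\]
Therefore
\[
F_\tau(t):=\int_0^t\varphi_0+\sum_{j\ge0}\int_0^t\bigl(\varphi_{j+1}-\varphi_j-M^{-j}\bar b\bigr)
\]
converges locally uniformly. Splitting the series at $j$ gives (a), with $m_j=\sum_{i<j}M^{-i}\bar b$. Property (b) follows from the definition, since the function $\varphi_j(\theta t)$ of $\sigma\tau$ is the function $M\varphi_{j+1}(t)$ of $\tau$.
\end{proof}

The difference $\Phi_\tau(J)-\Phi_\tau(J')$ thus depends only on the tiles meeting the convex hull of $J\cup J'$, and it is continuous in $(\tau,J,J')$. By \emph{zooming} we mean translating and applying a power of $\sigma$ (or choosing a preimage). By (b), this acts on such differences by an isometry. Zooming and compactness give
\begin{equation}\label{eq:modulus}
|\Phi_\tau(J')-\Phi_\tau(J)|\le C\Bigl(1+\log\frac{|J|}{|J'|}\Bigr)\quad(J'\subset J),\qquad
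|\Phi_\tau(J+\delta)-\Phi_\tau(J)|\le\epsilon\Bigl(\frac{|\delta|}{|J|}\Bigr),
\end{equation}
where $\epsilon$ is a non-decreasing function with $\epsilon(r)\to0$ as $r\to0$.

For a pair $(\tau,\tau')$ of tilings, put $\Psi:=\Phi_{\tau'}-\Phi_\tau$. Being a slope, $\Psi(J)$ is the weighted mean of the values of $\Psi$ on the pieces of any partition of $J$ into intervals. With primes referring to $\tau'$, put
\[
y^{(j)}(t):=z'^{(j)}(t)-z^{(j)}(t),\qquad d_j(t):=\theta^j\bigl(v'_j(t)-v_j(t)\bigr)=\theta^j(o'-o)+\lambda(y^{(j)}(t)).
\]
Then $|d_j(t)|\le\Lambda$. If $t$ is the left endpoint of $J$, Lemma~\ref{lem:potential} gives
\begin{equation}\label{eq:Psi}
\Psi(J)=M^{-j}\bigl(\nu(y^{(j)}(t))+E'-E\bigr).
\end{equation}

\subsection{Flat pairs}

The vector $\Psi$ cannot be moved on an interval where the two tilings coincide. We now describe all obstructions of this kind.

\begin{definition}
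Let $e\in N\setminus\{0\}$. A pair is \emph{$e$-flat on $J$} if $\langle e,\Psi\rangle$ is constant on the subintervals of $J$. It is \emph{flat on $J$} if $\Psi_S$ is constant on the subintervals of $J$.
\end{definition}

These are closed conditions. Zooming preserves flatness, and it turns $e$-flatness into $M^je$-flatness for some $j$. Nearby tilings are locally small translates of each other, which gives the following \emph{shadowing property}. Suppose that $(\tau_i,\tau'_i)$ converges to a pair that is flat on $J$, and that $J'$ lies in the interior of $J$. Then there are $\delta_i\to0$ such that $(\tau_i,\tau'_i+\delta_i)$ is flat on $J'$ for large $i$.

\begin{lemma}\label{lem:separation}
There is $\eta\in(0,1)$ such that the following holds for every $e\ne0$. If $(\tau,\tau')$ and $(\tau,\tau'+\delta)$ are both $e$-flat on $J$, and $|\delta|\le\eta|J|$, then $\delta=0$.
\end{lemma}

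\begin{proof}
Suppose that $\delta\ne0$, and zoom so that $1\le|\delta|<\theta$. By subtraction, $\langle e,\Phi_{\tau'}(I-\delta)-\Phi_{\tau'}(I)\rangle$ is constant for $I\subset J$. For $|I|\le1$, this quantity depends on a patch of bounded size. If $\eta$ is small, then $J$ contains a translate of every such patch, by uniform recurrence. So the quantity is constant for all $I\subset\R$. Hence $\langle e,F_{\tau'}\rangle$ is the sum of a polynomial of degree at most $2$, with second derivative $\alpha$ say, and a continuous periodic function.

For each letter $a$ and each $k$, the word $\sigma^k(\sigma(a)a_0)$ occurs in $\tau'$. It begins and ends with $\sigma^k(a_0)$. Let $J_1$ and $J_2$ be the intervals covered by these two occurrences. Lemma~\ref{lem:potential}(a) with $j=0$ gives $\Phi_{\tau'}(J_2)-\Phi_{\tau'}(J_1)=M^{k+1}\nu(a)$. Therefore
\[
\langle e,M^{k+1}\nu(a)\rangle=\alpha\lambda_a\theta^{k+1}+o(1)\qquad(k\to\infty).
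\]
The left side is bounded, so $\alpha=0$ and the left side tends to $0$. This is impossible, because the vectors $\nu(a)$ span $N$ and $M$ is an isometry of $N$.
\end{proof}

\begin{lemma}\label{lem:flat}
For any pair of tilings, the following hold.
\begin{enumerate}
\item[(i)] If the pair is flat on $J_1$ and on $J_2$, then $\Psi_S(J_1)=\Psi_S(J_2)$.
\item[(ii)] If $\Psi_S$ is bounded on the subintervals of $J$, then the pair is flat on $J$.
\item[(iii)] If the pair is $e$-flat on $J$ for some $e\ne0$, then it is flat on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a finiteness statement.
\begin{quote}
$(*)$ For each $e\ne0$, the number $d_0(0)$ takes at most $C$ values over all pairs that are $e$-flat on $[-2\Lambda,2\Lambda]$, where $C$ does not depend on $e$.
\end{quote}
Indeed, translate such a pair so that $v_0(0)=0$. It is then $e$-flat on $[-\Lambda,\Lambda]$. There are boundedly many possibilities for the labels of the tiles within distance $3\Lambda$ of the vertices $v_0(0)$ and $v'_0(0)$. For fixed labels, Lemma~\ref{lem:separation} shows that distinct values of $d_0(0)$ differ by more than $2\eta\Lambda$. This proves $(*)$.

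(i) For large $j$, choose depth-$j$ vertices $t_1,t_2$ of $\tau$ near the midpoints of $J_1,J_2$. Apply \eqref{eq:Psi} to the intervals $[t_i,t_i+\theta^{-j}]$. The zoomed pairs are flat, so $(*)$ applies to them with a fixed $e\in N_S\setminus\{0\}$. Hence the numbers $d_j(t_i)$ lie in a finite set independent of $j$, and so do the corresponding terms $E'-E$. By \eqref{eq:galois}, the vector $\nu_S(y^{(j)}(t_1)-y^{(j)}(t_2))$ is determined by $d_j(t_1)-d_j(t_2)$. It follows that $M^j(\Psi_S(J_1)-\Psi_S(J_2))$ takes finitely many values. No eigenvalue of $M$ on $N_S$ is a root of unity, so this vector is zero.

(ii) The function $F:=(F_{\tau'}-F_\tau)_S$ is Lipschitz on $J$. Let $t$ be an interior point where it is differentiable. Every limit of the pairs $(\sigma^j(\tau-t),\sigma^j(\tau'-t))$ is flat on all intervals. By compactness and shadowing, there are $\delta_j=o(\theta^{-j})$ such that $(\tau,\tau'+\delta_j)$ is flat on $[t-\theta^{-j},t+\theta^{-j}]$ for large $j$. Lemma~\ref{lem:separation} gives $\delta_{j+1}=\delta_j$ for large $j$, so $\delta_j=0$ eventually. Thus the pair is flat near $t$. By (i), the derivative of $F$ is almost everywhere constant on $J$, so $F$ is affine on $J$.

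(iii) Fix a large $j$, and let $t$ run over the points of $J$ at distance at least $2\Lambda\theta^{-j}$ from its endpoints. By $(*)$, applied with $M^je$, the number $d_j(t)$ takes at most $C$ values. By \eqref{eq:galois}, so does $\nu_S(y^{(j)}(t))$. This vector moves by bounded jumps, so its range has bounded diameter. By \eqref{eq:Psi}, the values $\Psi_S(I)$ for $I\subset J$ and $\theta^{-j}\le|I|\le\theta^{1-j}$ also form a set of bounded diameter, uniformly in $j$. Since $\Psi_S(J)$ is a mean of such values, $\Psi_S$ is bounded on all short subintervals of $J$. By averaging, it is bounded on all subintervals. Now apply (ii).
\end{proof}

We also need a way to shrink an interval at small cost when the pair is almost flat.

\begin{lemma}\label{lem:descent}
Suppose that $(\tau,\tau'+\delta)$ is flat on $J$. For each $m\ge0$, there is $I\subset J$ of length $2^{-m}|J|$ such that the function $\Psi$ of $(\tau,\tau')$ satisfies $|\Psi(I)-\Psi(J)|\le2\epsilon(|\delta|/|I|)$.
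\end{lemma}

\begin{proof}
For $I\subset J$, the vector $\Psi_S(I)$ is a constant plus $(\Phi_{\tau'}(I)-\Phi_{\tau'}(I-\delta))_S$. By \eqref{eq:modulus}, the $N_S$-component satisfies the required bound for every $I$. The space $N_1$ has dimension at most one, and $\Psi(J)$ is the mean of $\Psi$ over $2^m$ intervals of length $2^{-m}|J|$. By the intermediate value theorem, some $I$ of that length has the same $N_1$-component as $J$.
\end{proof}

\subsection{Steering}

Let $J^\circ$ denote the middle half of $J$. Given $J'\subset J$ and a unit vector $e\in N$, we call $\langle e,\Psi(J')-\Psi(J)\rangle$ the \emph{gain} of $J'$, and $|\Psi(J')-\Psi(J)|$ its \emph{displacement}. If no subinterval of $J$ has positive gain, the mean value property shows that the pair is $e$-flat on $J$. It is then flat on $J$, by Lemma~\ref{lem:flat}(iii).

\begin{lemma}\label{lem:step}
There are $c_2,C_2>0$ with the following property. If a pair is not flat on $J^\circ$, then for every unit vector $e$, some $J'\subset J$ has gain at least $c_2$ and displacement at most $C_2$.
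\end{lemma}

\begin{proof}
Otherwise, there are $(\tau_i,\tau'_i,J_i,e_i)$, with the pair not flat on $J_i^\circ$, such that every subinterval of $J_i$ of displacement at most $i$ has gain less than $1/i$. Zoom so that $J_i=[0,l_i]$ with $1\le l_i\le\theta$, and pass to a convergent subsequence. In the limit no subinterval has positive gain. So the limit pair is flat on the limit interval, and the gain of $J_i^\circ$ tends to $0$. By shadowing, $(\tau_i,\tau'_i+\delta_i)$ is flat on $J_i^\circ$ for some $\delta_i\to0$. By hypothesis, $\delta_i\ne0$.

Put $\varepsilon_i:=\max(|\delta_i|^{1/2},1/i)$. Lemma~\ref{lem:descent} gives $I_i\subset J_i^\circ$, of length between $|\delta_i|/\varepsilon_i$ and $2|\delta_i|/\varepsilon_i$, whose gain tends to $0$ and whose displacement is bounded. Halve $I_i$ repeatedly, always keeping a half with the larger gain, until reaching an interval $I'_i$ with
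\[
\tfrac12\eta|I'_i|\le|\delta_i|\le\eta|I'_i|.
\]
The gain of $I'_i$ is at least that of $I_i$. Its displacement is $O(\log i)$ by \eqref{eq:modulus}. Hence any subinterval of $I'_i$ of fixed relative length has displacement at most $i$ for large $i$, and so has gain less than $1/i$.

Now zoom so that $I'_i$ has length in $[1,\theta]$, and take a limit $(\tau,\tau',I')$ along a subsequence on which the zoomed vectors $e_i$ also converge. Again, no subinterval of $I'$ has positive gain relative to $I'$. So $(\tau,\tau')$ is flat on $I'$. But $(\tau,\tau'+\delta)$ is also flat on $I'$, for some $\delta$ with $0<|\delta|\le\eta|I'|$. This contradicts Lemma~\ref{lem:separation}.
\end{proof}

Put $\eta':=\eta/6$. An interval $J$ is \emph{free} for $(\tau,\tau')$ if there is no $\delta$ with $|\delta|\le\eta'|J|$ for which $(\tau,\tau'+\delta)$ is flat on $J^\circ$. Since $3\eta'|J|=\eta|J^\circ|$, Lemma~\ref{lem:separation} shows that
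\begin{equation}\label{eq:free}
\text{if $(\tau,\tau'+\delta)$ is flat on $J$ and $\eta'|J|<|\delta|\le2\eta'|J|$, then $J$ is free.}
\end{equation}

The next result is the heart of the proof. All flat intervals share one value of $\Psi_S$, and since $\dim N_S\ge2$ we can go around it.

\begin{proposition}\label{prop:steer}
Suppose that a pair is not flat on $J$, and let $e$ be a unit vector. Then $J$ has free subintervals of arbitrarily large gain.
\end{proposition}

\begin{proof}
Let $\mathcal U:=\{\Psi(I)\mid I\subset J\}$. Let $h$ be the common value of $\Psi_S$ on the intervals where the pair is flat, given by Lemma~\ref{lem:flat}(i); put $h=0$ if there are none. Let $C_0$ bound $|\Psi(I^\circ)-\Psi(I)|$, and put $Z:=\{y\in N\mid|y_S-h|\le C_0\}$. If $\Psi(I)\notin Z$, then the pair is not flat on $I^\circ$.

Put $\rho:=C_2^2/c_2$, and let $W$ be the set of points at distance more than $\rho+1$ from $Z$. It is path-connected because $\dim N_S\ge2$. It meets $\mathcal U$ by Lemma~\ref{lem:flat}(ii).

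Let $p\in W$ and $y\in\mathcal U$ satisfy $\rho\le|y-p|<\rho+1$. Then $y\notin Z$. Lemma~\ref{lem:step}, applied in the direction of $p-y$, gives $y'\in\mathcal U$ with
\[
|y'-p|^2\le|y-p|^2-2c_2|y-p|+C_2^2\le|y-p|^2-C_2^2 .
\]
By iteration, a point of $W$ at distance less than $\rho+1$ from $\mathcal U$ is in fact at distance less than $\rho$ from $\mathcal U$. Moving along paths in $W$ by steps of length at most $1$, we find that every point of $W$ is at distance less than $\rho$ from $\mathcal U$. So there are intervals $I\subset J$ of arbitrarily large gain with $\Psi(I)\notin Z$.

If such an $I$ is not free, then $(\tau,\tau'+\delta)$ is flat on $I^\circ$ for some $\delta$ with $0<|\delta|\le2\eta'|I^\circ|$. Lemma~\ref{lem:descent} gives $I'\subset I^\circ$ with $\eta'|I'|<|\delta|\le2\eta'|I'|$ and $|\Psi(I')-\Psi(I)|\le C$. The interval $I'$ is free by \eqref{eq:free}.
\end{proof}

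\subsection{Back to the integers}\label{ss:integers}

For a given $n$ and real $t\ge0$, put $Y_j(t):=\nu\bigl(\x[c_j(t),c_j(t+n))\bigr)$.

\begin{proposition}\label{prop:ball}
There are $\rho_0$ and $k_0$ such that the following holds for all $k\ge k_0$ and $R>0$. For every large enough $n$, there is a ball of radius $R$ in $N$ each of whose points is within $\rho_0$ of some $Y_k(t)$.
\end{proposition}

\begin{proof}
A \emph{state} is a triple $(\tau,\tau',J)$ with $J=[0,l]$ and $1\le l\le2\theta$. The states form a compact space. The set $G$ of states in which $J$ is free is open. By shadowing, no state in its closure $\overline G$ is flat on $J$. For $J'=[s,s+l']\subset J$, the \emph{$m$-zoom} on $J'$ is the triple $(\sigma^m(\tau-s),\sigma^m(\tau'-s),[0,\theta^ml'])$.

Let $\Gamma$ be a large constant, fixed below. Apply Proposition~\ref{prop:steer} to each state in $\overline G$ and each unit vector, to get a free $J'$ of gain greater than $\Gamma$. By \eqref{eq:modulus}, $|J'|\le1$ if $\Gamma$ is large, so $1<\theta^m|J'|<2\theta$ for some $m\ge1$. These conditions are open. By compactness, there are $m_0$ and a compact set $G_0\subset G$ such that
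\begin{quote}
$(**)$ for every state in $G$ and every unit vector $e$, some $J'$ of gain at least $\Gamma$ has an $m$-zoom in $G_0$, with $1\le m\le m_0$.
\end{quote}

Let $\tau_*=\sigma\tau_*$ be the tiling labelled by $\x$. Given $j$ and $t$, let $\sigma^j(\x[i])$ be the level-$j$ block starting at $c_j(t)$. Let $\tau_{j,t}$ be the translate of $\tau_*$ in which the tile $\x[i]$ starts at $-\theta^{-j}(t-c_j(t))$, and mark this vertex. A level-$j$ block labelled $a$ has length $\lambda_a\theta^j+O(1)$. Hence, for $0\le s\le2\theta$ and $m\le m_0$, the tiling $\tau_{j-m,\,t+\theta^js}$ is a translate of $\sigma^m(\tau_{j,t}-s)$ by $O(\theta^{-j})$, with a constant depending on $m_0$.

Call $(j,t)$ \emph{good} if $(\tau_{j,t},\tau_{j,t+n},J)\in G$ for some $J$. Let $(j,t)$ be good, and let $J'=[s,s+l']$ and $m$ be given by $(**)$. Since $G_0$ is compact and $G$ is open, $(j-m,t+\theta^js)$ is again good, provided that $j$ exceeds a constant $k_0$. After increasing $k_0$, the cuts $c_{j-m}(t+\theta^js)$ and $c_{j-m}(t+\theta^js+n)$ correspond to the vertices $v_m(s)$ and $v'_m(s)$, up to one tile. So \eqref{eq:Psi} gives
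\[
Y_{j-m}(t+\theta^js)-Y_j(t)=M^j\bigl(\Psi(J')-\Psi(J)\bigr)+O(1),
\]
where the error term does not depend on $\Gamma$ or $m_0$. Choose $\Gamma$ to exceed this error by at least $1$. Then, from any good $(j,t)$ with $j\ge k_0$, we can move to a good pair at most $m_0$ levels lower. The move increases the component of $Y$ in any prescribed unit direction by at least $1$, and changes $Y$ by at most a constant $C_3$.

To start, choose $j_0$ such that $l:=2n\theta^{-j_0}/(3\eta')$ lies in $[1,\theta)$. The tiling $\tau_{j_0,n}$ is a translate of $\tau_{j_0,0}$ by an amount of modulus $\frac32\eta'l+o(1)$ as $n\to\infty$. A pair of equal tilings is flat, so $(j_0,0)$ is good for large $n$, by \eqref{eq:free}.

Let $p$ be within $R$ of $Y_{j_0}(0)$, and at each step move in the direction of $p$. If $|Y-p|\ge C_3^2$, then $|Y-p|^2$ drops by at least $2|Y-p|-C_3^2\ge|Y-p|$, so the distance drops by at least $1/2$. Otherwise the new distance is at most $C_3^2+C_3$. Stop when the level $j$ satisfies $k\le j<k+m_0$. For large $n$ we have made more than $2R+1$ steps, so $|Y_j(t)-p|\le C_3^2+C_3$. Finally, $|Y_k(t)-Y_j(t)|$ is bounded in terms of $m_0$.
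\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:salem}]
Fix $k\ge k_0$. We first show that
\begin{equation}\label{eq:kronecker}
\text{for each $s\in q\Z$, there is $g^{s}\in V$ with $g^{s}_k=s$ and $|\kappa(g^{s})|\le1$.}
\end{equation}
By Kronecker's approximation theorem, $(s,0)$ lies in the closure of $\{(g_k,\kappa(g))\mid g\in V\}$ provided that $\omega s\in\Z$ for every real $\omega$ and linear form $\chi$ on $K$ satisfying
\[
\omega g_k+\chi(\kappa(g))\in\Z\qquad\text{for all }g\in V.
\]
Replacing $g$ by $M^jg$ and letting $j\to\infty$ shows that $e^{2\pi i\omega}$ is then an eigenvalue. So $q\omega\in\Z$, as required. Since $g_k$ is an integer, \eqref{eq:kronecker} follows.

Choose $R\ge\rho_0$ larger than all $|\nu(g^s)|$ with $s\in q\Z\cap[0,\theta^k]$, and let $n$ be large. Put $r:=\dim N$. We have $Y_k(t)=M^k\nu(w)$ for a factor $w$ with $\bigl||\sigma^k(w)|-n\bigr|\le B\theta^k$, where $B$ depends only on $\sigma$. By Proposition~\ref{prop:ball}, there are at least $cR^r$ distinct vectors $y=[w]$ of this kind whose components $\nu(y)$ lie in one ball of radius $2R$.

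Let $m$ be the number of values that $y_k$ takes on these vectors. At least $cR^r/m$ of them share the same value. The translates of this subset by the vectors $g^s$, for $s\in q\Z\cap[0,\theta^k]$, are pairwise disjoint. They lie in the region of $V$ where $|y_k-n|\le(B+1)\theta^k$, $|\kappa(y)|\le C$, and $\nu(y)$ belongs to a fixed ball of radius $3R$. When $\nu(y)$ is confined to a unit cube, $\lambda(y)$ varies by $O(1)$ in this region. So the region has at most $CR^r$ points, with $C$ independent of $k$ and $n$. Hence
\[
\frac{\theta^k}{q}\cdot\frac{cR^r}{m}\le CR^r .
\]
That is, $m\ge\alpha\theta^k$ with $\alpha>0$ independent of $k$.

So, for each $k\ge k_0$ and all large $n$, the numbers $|\sigma^k(w)|$ occupy a fixed positive proportion of the integers in $[n-B\theta^k,n+B\theta^k]$. If $H\le B\theta^k$, they also occupy a fixed positive proportion of some $H$ consecutive integers in this interval. Choose $H$, and then $k$, as in Lemma~\ref{lem:density}. Every large admissible $n$ then lies in $D(u,v)$.
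\end{proof}

\section{Topological mixing}

\begin{theorem}\label{thm:mixing}
The subshift of an aperiodic near-geometric substitution is topologically mixing if and only if it is weakly mixing and $\Delta(n)\to\infty$. If $\theta$ is a Salem number, it is topologically mixing if and only if it is weakly mixing.
\end{theorem}

\begin{proof}
Some power of the substitution has a fixed point, so we may use the setting above. If $X$ is weakly mixing, then $N\ne0$ by Lemma~\ref{lem:eigen}, and $q=1$. Sufficiency thus follows from Theorems~\ref{thm:pisot} and~\ref{thm:salem}.

Conversely, a topologically mixing subshift has no non-constant continuous eigenfunction. So it is weakly mixing by Theorem~\ref{thm:host}, and $\Delta$ is unbounded by Lemma~\ref{lem:eigen}. We finish as in \cite{KSS}. Take factors $z,z'$ of length $m$ with $\lambda(z')-\lambda(z)=\Delta(m)$. For every large $n$, they occur at some positions $i$ and $i+n$. Then
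\[
\Delta(n)\ge\lambda(\x[i+m,i+m+n))-\lambda(\x[i,i+n))=\Delta(m).
\]
Hence $\Delta(n)\to\infty$.
\end{proof}

\begin{corollary}\label{cor:salem}
Let $\sigma$ be a primitive substitution whose characteristic polynomial is the minimal polynomial of a Salem number. Then its subshift is topologically mixing.
\end{corollary}

\begin{proof}
The substitution is near-geometric, and it is aperiodic since $\theta$ is irrational. It remains to check weak mixing. This can be deduced from \cite{FMN,Mer}; here is a direct argument, in which $\sigma$ is not normalized.

By Lemma~\ref{lem:eigen}, it suffices to exclude an eigenvalue $e^{2\pi i/p}$ with $p$ prime. By Theorem~\ref{thm:host}, there would be $k$ such that $p$ divides $|\sigma^k(w)|$ for all return words $w$. Then $|\sigma^k(\x[0,i))|$ modulo $p$ depends only on the letter $\x[i]$; call it $\pi(\x[i])$. We have $\pi(b)=\pi(a)+|\sigma^k(a)|$ whenever $ab$ is a factor. The matrix of $\sigma$ is unimodular, so $\pi$ is not constant.

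Consider the functions $f\colon A\to\Q$ with $f(b)=f(b')$ whenever $ab$ and $ab'$ are factors. Lifting $\pi$ to the integers gives a non-constant one. Each such $f$ defines $h_f(a):=f(b)-f(a)$, where $ab$ is any factor. Extend $h_f$ additively to words. The functions $h_f$ form a non-zero subspace of $\Q^A$. This subspace is proper, since every $h_f$ is bounded on factors. It is invariant, since $h_f\circ\sigma=h_{f'}$, where $f'(a)$ is the value of $f$ on the first letter of $\sigma(a)$. This contradicts the irreducibility of the characteristic polynomial.
\end{proof}

\section{A primitive counterexample}\label{sec:counter}

Consider the primitive substitution
\[
\xi\colon\quad a\mapsto acd\,a^3b^6,\qquad b\mapsto acd\,a^3b^{15},\qquad c\mapsto ccd\,a^3b^6,\qquad d\mapsto dcd\,a^3b^6 .
\]

\begin{theorem}\label{thm:counter}
The $1$-boundary sequence of $\x=\xi^\omega(a)$ is not morphic.
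\end{theorem}

We use the following necessary condition. A factor is \emph{recurrent} if it occurs infinitely often.

\begin{lemma}\label{lem:recurrent}
In a morphic word, for every $L$, some recurrent factor of length $L$ occurs at a position $O(L^2)$.
\end{lemma}

\begin{proof}
A morphic word is a coding of a word $\mathbf y=f^\omega(a)$ with $f$ non-erasing \cite[Chap.~7]{AS}, and it suffices to treat $\mathbf y$. Let $p$ be a non-empty prefix containing all occurrences of the non-recurrent letters. Write $f(p)=ps$. Then $\mathbf y=p\,s\,f(s)f^2(s)\cdots$, and all letters of $s$ are recurrent.

If $|f^k(s)|$ is bounded, then $\mathbf y$ is eventually periodic and the claim is clear. Otherwise $|f^k(s)|$ increases at least once in every $m$ steps, where $m$ is the size of the alphabet. So the least $k$ with $|f^k(s)|\ge|s|L$ is $O(L)$, and $|f^k(s)|=O(L)$. Some letter $e$ of $s$ satisfies $|f^k(e)|\ge L$. The factor $f^k(e)$ is recurrent, and it occurs in a prefix of length at most $|p|+(k+1)|f^k(s)|=O(L^2)$.
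\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Identifying $c$ and $d$ with $a$ maps $\x$ to the fixed point $\mathbf y$ of $\zeta\colon a\mapsto a^6b^6,\ b\mapsto a^6b^{15}$. The level-$j$ blocks have lengths
\[
A_j=|\zeta^j(a)|=3^j\,\frac{3\cdot6^j+2}{5}\qquad\text{and}\qquad B_j=|\zeta^j(b)|=3^j\,\frac{6^{j+1}-1}{5}\ge A_j .
\]
Both are multiples of $3^j$. Also $2A_j-B_j=3^j$ and $A_j\equiv3^j\pmod{3^{j+1}}$. Let $\mathcal C_j$ be the set of level-$j$ cuts. A letter $c$ or $d$ is created in the second or third place of an image, and afterwards stays at the start of its own images. Hence $c$ occurs exactly at the positions in $\bigcup_{j\ge0}(\mathcal C_{j+1}+A_j)$, and $d$ exactly at those in $\bigcup_{j\ge0}(\mathcal C_{j+1}+2A_j)$.

\medskip\noindent\textbf{Step 1: $D(c,d)$ contains no multiple of $3^j$ in $[1,A_j)$.}
The difference between an element of $\mathcal C_{i'+1}+2A_{i'}$ and an element of $\mathcal C_{i+1}+A_i$ has $3$-adic valuation exactly $\min(i,i')$. If this valuation is at least $j$, then both positions lie in $\mathcal C_j$. Their distance is then at least $A_j$.

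\medskip\noindent\textbf{Step 2: $\mathcal C_j-\mathcal C_j$ contains all large multiples of $3^j$.}
This is the strip argument of \cite{KSS}. The number of $b$'s in the length-$m$ factors of $\mathbf y$ fills an interval of integers $[\alpha_m,\beta_m]$. Its endpoints change by at most $1$ when $m$ increases by $1$. Let $k$ be least with $m\le A_k$. Since $aa$ and $bb$ occur in $\mathbf y$, so do all length-$m$ factors of the periodic words $\zeta^k(a)^\omega$ and $\zeta^k(b)^\omega$. The matrix of $\zeta$ has determinant $54$, so the frequencies of $b$ in these two words differ by $54^k/(A_kB_k)$. Hence
\[
\beta_m-\alpha_m\ge\frac{m\,54^k}{A_kB_k}\longrightarrow\infty\qquad(m\to\infty).
\]

Let $n$ be a large multiple of $3^j$. The non-negative solutions $(s,t)$ of $sA_j+tB_j=n$ form an arithmetic progression with step $3^{-j}(-B_j,A_j)$. At one end $t$ is bounded, so $t<\alpha_{s+t}$. At the other end $s$ is bounded, so $t>\beta_{s+t}$. The steps are bounded and the intervals are long, so some solution has $\alpha_{s+t}\le t\le\beta_{s+t}$. Thus $n=|\zeta^j(w)|$ for a factor $w$ of $\mathbf y$.

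\medskip\noindent\textbf{Step 3: $D(c,d)$ contains all large $n$ of $3$-adic valuation $j$.}
If $n\equiv A_j\pmod{3^{j+1}}$, Step~2 gives $n=(t'+2A_j)-(t+A_j)$ with $t,t'\in\mathcal C_{j+1}$. If $n\equiv2A_j\pmod{3^{j+1}}$, choose $i\in\{0,1,2\}$ such that $3^{j+2}$ divides $n-2A_j-(i-1)A_{j+1}$. Step~2 then gives
\[
n=(t'+iA_{j+1}+2A_j)-(t+A_{j+1})\qquad\text{with }t,t'\in\mathcal C_{j+2},
\]
and $t'+iA_{j+1}\in\mathcal C_{j+1}$. In both cases $n\in D(c,d)$.

\medskip
Let $\mathbf z$ be the characteristic word of $D(c,d)$, indexed from $1$. It is a coding of $\partial_{\x,1}$. Put $L=3^{j+1}$. By Step~3, a recurrent factor of $\mathbf z$ of length $L$ contains at most one $0$. By Step~1, every factor of length $L$ located inside $[1,A_j)$ contains at least three. So no recurrent factor of length $L$ starts before position $A_j-L$. Since $A_j\ge\frac35\,18^j$ and $L^2=9^{j+1}$, Lemma~\ref{lem:recurrent} shows that $\mathbf z$ is not morphic. Neither is $\partial_{\x,1}$.
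\end{proof}

\section{Conclusions}

Boundary sequences of primitive morphic words remain morphic when the lengths of the iterates are geometric up to a bounded error, even though the carries of addition may be unbounded. A second expanding term in the lengths can destroy this property. Our methods leave two cases of the mixing problem untreated: polynomial errors in the lengths, which come from Jordan blocks on the unit circle, and exponentially growing errors. The constants of Section~4 come from compactness, so the proof gives no bound on the preperiod in Theorem~\ref{thm:salem}. We also do not know whether the condition $\Delta(n)\to\infty$ is decidable when $\theta$ is a Pisot number.

\end{document}
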